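# A short proof that the Gieseker–Hitchin system is log-symplectic, flat and complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben-Bassat, Das and Pantev proved that the stack of Higgs bundles on a degenerating curve has a relative log-symplectic form, and that its Hitchin map is flat and complete on the Gieseker locus. We give short proofs, for every rank, degree and family of stable curves. The form is the differential of a Liouville form. Flatness comes from choosing a common basis for two flags at each node. Completeness comes from a double dual and a few blow-ups.

## 1. Introduction

### Statement

Work over an algebraically closed field $k$ of characteristic $0$. Fix $g\ge2$, a rank $n\ge1$ and a degree $d$, and put $N=n^2(g-1)$.

Let $X\to S$ be a family of stable curves of genus $g$, where $S$ is a noetherian $k$-scheme or $\overline{\mathcal M}_g$. Put
$$\mathfrak M=\mathcal M_g^{ss}\times_{\overline{\mathcal M}_g}S.$$
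A point of $\mathfrak M$ is a semistable curve $C$ with its stabilisation $\pi:C\to X_s$, which contracts chains of projective lines to nodes. We write $p:C\to\mathfrak M$ for the universal curve and $\omega$ for relative dualising sheaves. The log structures on $S$ and $\mathfrak M$ are pulled back from the boundary divisors of $\overline{\mathcal M}_g$ and $\mathcal M_g^{ss}$.

A Higgs bundle is a vector bundle $E$ on $C$ with a map $\phi:E\to E\otimes\omega$. The derived stack $\mathbf H$ of Higgs bundles is the degree $d$ part of $\operatorname{Map}_{\mathfrak M}(C_{\rm Dol},BGL_n\times\mathfrak M)$, with the log structure pulled back from $\mathfrak M$. Let $\mathcal H$ be its classical truncation.

The characteristic polynomial of $\phi$ defines the Hitchin map $h:\mathcal H\to B$. Here $B\to S$ is the vector bundle with fibres $\bigoplus_{i=1}^nH^0(X_s,\omega^i)$. It has rank $N+1$ by Riemann–Roch.

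The *Gieseker locus* is the open substack $\mathcal G\subset\mathcal H$ defined by three conditions on geometric fibres [NS, DH]:

- **(G1)** $\pi^*\pi_*E\to E$ is surjective.
- **(G2)** $E$ has positive degree on every line contracted by $\pi$.
- **(G3)** $\pi_*E$ is torsion-free.

Recall that *syntomic* means flat and locally of finite presentation, with local complete intersection fibres.

**Theorem.**

**(A)** *The map $\mathbf H\to\mathfrak M$ is quasi-smooth, and $\mathbf H$ has a natural $0$-shifted log-symplectic form $\Omega=d\lambda$ relative to $S$. It restricts to Hitchin's form over smooth curves, and to Das's form on the moduli space of [Da].*

**(B)** *The maps $\mathcal H\to\mathfrak M\times_SB$ and $\mathcal H\to B$ are syntomic of relative dimension $N$. The map $h:\mathcal G\to B$ is flat and surjective. For each geometric point $s$ of $S$, the forms $\lambda$ and $\Omega$ vanish on the smooth locus of the reduced nilpotent cone $h^{-1}(0_s)_{\rm red}$.*

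**(C)** *The map $h:\mathcal G\to B$ is complete. That is, let $R$ be a discrete valuation ring with fraction field $K$, and let $a\in B(R)$. Every point of $\mathcal G(K)$ over $a$ extends, over $a$, to the integral closure of $R$ in some finite extension of $K$.*

The one-parameter theorems of [BDP] are the case where $S$ is the spectrum of a discrete valuation ring, $X$ is regular, and the closed fibre has one node. Their stack of bounded expanded degenerations is the open part of $\mathfrak M$ where the chain has length at most $n$, and $\mathcal G$ lies over this part (§5). Their global theorem is (A) for $S=\overline{\mathcal M}_g$.

### Earlier proofs

For one node and coprime $n,d$, Balaji, Barik and Nagaraj [BBN] proved properness of the Hitchin map on the moduli scheme, and Das [Da] constructed the log-symplectic form.

Ben-Bassat, Das and Pantev [BDP] treated the stacks. They prove (A) by orienting the Dolbeault stack and applying the transgression theorem of [PTVV]. Their proof of (B) uses types and deformation complexes of nilpotent Higgs bundles. It also needs a separate complete intersection theorem, which rests on Kausz's compactification of $GL_n$ and the "almost very good" property of the stack of bundles. Their proof of (C) uses generalised parabolic bundles, Quot and Hilbert scheme atlases, and the properness theorem of [BBN].

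Donagi and Fernandez Herrero [DH] proved that the Hitchin map is syntomic and complete over the whole stack of stable pointed curves. They also constructed moduli spaces, which we do not consider. They obtain flatness by a gluing argument. Their completeness rests on projectivity of the stack of Gieseker bundles over the stack of torsion-free sheaves, which Halpern-Leistner and Fernandez Herrero [HH] derive from Kontsevich's spaces of stable maps.

### What is new

The statements are essentially known, and the contribution is the proof. It uses no lemma of [BDP], [BBN], [DH] or [HH].

- For (A), we identify $\mathbf H$ with a relative cotangent stack, so no orientation is needed. The same description gives the equations used in (B).
- For (B), a choice of local frames shows that $\lambda$ vanishes on nilpotent families on any nodal curve. One count of equations then gives flatness and the complete intersection property together. We need no dimension theorem for smooth or pointed curves, and no geometry of the stack of Gieseker bundles.
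- For (C), we construct the limit directly, in the same way for smooth and singular generic fibres. We need no auxiliary moduli stack and no stable reduction theorem. The field is extended only to make the branches of the generic nodes rational.

Several ideas are borrowed. The cotangent description goes back to Hitchin, and [Da] uses it on an open subset. The passage from isotropy to flatness is classical for smooth curves [La, Gi]. Lemma 1 is a form of a known fact about expanded degenerations [ACFW, BDP]. Maps to Grassmannians were used in this subject by Gieseker and in [NS, HH]. Step 3 of §4 adapts an argument of Artin and Verdier [AV] for rational double points to surfaces that need not be normal.

### Standard tools

**(T1)** Stabilisation of a semistable family satisfies $\pi^*\omega=\omega$ and $R\pi_*\mathcal O=\mathcal O$ [Kn].

**(T2)** Suppose $C$ has a chain of $r_i\ge0$ lines over the $i$-th node of its stabilisation. In suitable coordinates on miniversal deformation spaces, stabilisation is
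$$t_i=z_{i0}z_{i1}\cdots z_{ir_i},$$
with the other coordinates unchanged. Here $t_i$ and $z_{ij}$ are the smoothing parameters of the nodes [Sc, §3.3]. In particular $\mathfrak M\to S$ is syntomic. Its relative dimension is $0$, because stabilisation is an isomorphism over $\mathcal M_g$.

**(T3)** In a projective family of nodal curves, disjoint sections in the smooth locus can be glued in pairs. The pushout is again a nodal family [Kn, §3]. A map $f$ from a semistable family to projective space factors through a contraction $c$ onto a semistable family, with $c_*\mathcal O=\mathcal O$. In each fibre, $c$ contracts exactly those lines of the chains on which $f$ is constant [BM, §3].

**(T4)** For an Artin stack locally of finite presentation over a field of characteristic $0$, the differential of the Liouville form on its derived cotangent stack is nondegenerate [Ca, §2.2].

**(T5)** Let $P$ be cut out by $m$ equations in a smooth scheme of relative dimension $2m$ over a noetherian base. If all fibres of $P$ have dimension at most $m$, then $P$ is syntomic of relative dimension $m$. Indeed, the equations form a regular sequence on each fibre, so [Ma, Corollary to Theorem 22.5] applies.

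## 2. The log-symplectic form

Let $\mathcal N\to\mathfrak M$ be the stack of vector bundles of rank $n$ and degree $d$ on $C$. It is smooth of relative dimension $N$, with relative tangent complex $Rp_*\mathcal End(E)[1]$. Serre duality gives
$$\mathbb L_{\mathcal N/\mathfrak M}=Rp_*(\mathcal End(E)\otimes\omega).\tag{1}$$

By definition, $C_{\rm Dol}$ is the classifying stack over $C$ of the formal completion of the line bundle $\omega^{-1}$ along zero. In characteristic $0$, representations of this formal group are modules over its enveloping algebra $\operatorname{Sym}\omega^{-1}$. Since $\omega^{-1}$ has rank one, this is the free associative algebra on $\omega^{-1}$. So a module structure on $E$ is just a map $E\to E\otimes\omega$, even over a derived base. By (1),
$$\mathbf H=T^*(\mathcal N/\mathfrak M).$$

Let $\lambda$ be the relative Liouville form, and let $\Omega=d\lambda$, a closed relative $2$-form. A map of perfect complexes is an equivalence if it is one at all geometric points. Thus (T4), applied to the fibres over $\mathfrak M$, shows that $\Omega$ is symplectic relative to $\mathfrak M$.

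We will use the following charts. Take smooth maps $T\to\mathfrak M$ and $Y\to\mathcal N_T$ from affine schemes, the second of relative dimension $e$. Then $Y/T$ is smooth of relative dimension $m=N+e$. On $Y$, the complex (1) is
$$\bigl[\,\Omega^1_{Y/T}\xrightarrow{\ \mu\ }\Omega^1_{Y/\mathcal N_T}\,\bigr],\tag{2}$$
with terms locally free of ranks $m$ and $e$ in degrees $0$ and $1$. Hence $\mathbf H\times_{\mathcal N}Y$ is the derived zero locus of $\mu$ in $T^*(Y/T)$, and $\lambda$ is the restriction of the ordinary Liouville form. In particular $\mathbf H\to\mathfrak M$ is quasi-smooth.

Log forms relative to $S$ are, by definition, forms relative to Olsson's stack $\mathcal Log_S$ of log structures [Ol]. (The open substack of locally free log structures, used in [BDP], gives the same forms.)

**Lemma 1.** *The map $\mathfrak M\to\mathcal Log_S$ is étale.*

*Proof.* By base change we may take $S=\overline{\mathcal M}_g$. The monomial map in (T2) is log smooth, so $\mathfrak M\to\mathcal Log_S$ is smooth [Ol, Theorem 4.6]. It is an open immersion on the dense substack $\mathcal M_g$, so it has relative dimension $0$. It remains to check that it is injective on automorphism groups.

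An automorphism of $C$ over $X_s$ scales the lines of each chain by factors $\sigma_1,\dots,\sigma_r$. Put $\sigma_0=\sigma_{r+1}=1$. The smoothing parameter $z_j$ spans the tensor product of the cotangent lines of the two branches at its node. It is therefore multiplied by $\sigma_{j+1}/\sigma_j$. If the automorphism acts trivially on the log structure, all these ratios are $1$, so all $\sigma_j=1$. ∎

Thus $\mathbb L_{\mathfrak M/\mathcal Log_S}=0$. The natural map of graded mixed de Rham complexes
$$DR(\mathbf H/\mathcal Log_S)\longrightarrow DR(\mathbf H/\mathfrak M)$$
is then an equivalence in every weight. So $\Omega$ is a log-symplectic form relative to $S$.

For a family of Higgs bundles on a fixed curve, the definition of $\lambda$ reads
$$\lambda(v)=\int\operatorname{tr}\bigl(\phi\,\kappa(v)\bigr).\tag{3}$$
Here $\kappa(v)\in H^1(\mathcal End\,E)$ is the Kodaira–Spencer class of the tangent vector $v$, and $\int$ is the trace on $H^1(\omega)$. On a smooth curve, this is the $1$-form whose differential is Hitchin's form [BR, §4].

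Das's form also extends Hitchin's. It lives on the stable locus, which is regular with normal crossing closed fibre [Da]. There a relative log $2$-form is determined by its restriction to the generic fibre, so the two forms agree. This proves (A).

## 3. Flatness

**Lemma 2.** *Let $C$ be a projective nodal curve over an algebraically closed field $k$. Let $(E,\phi)$ be a family of Higgs bundles on $C$ with $\phi^n=0$, parametrised by a smooth variety $Z$. Then $\lambda|_Z=0$.*

*Proof.* It suffices to work over $K=k(Z)$ and show that $\lambda(\partial)=0$ for each $k$-derivation $\partial$ of $K$. Let $\partial$ act on $\mathcal O_{C_K}$ through $K$. A *lift* of $\partial$ over an open set $U\subset C_K$ is an additive operator $\nabla_U$ on $E|_U$ satisfying
$$\nabla_U(fe)=\partial(f)e+f\nabla_Ue.$$
For any lifts on an open cover, the Čech cocycle $\nabla_U-\nabla_{U'}$ represents $\kappa(\partial)$, up to sign.

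Let $\nu:\widetilde C_K\to C_K$ be the normalisation. The kernels $W_j=\ker(\nu^*\phi^j)$ form a filtration of $\nu^*E$ by subbundles, and $\phi W_j\subset W_{j-1}\otimes\nu^*\omega$. We construct local lifts that preserve this filtration.

Near a smooth point, choose a frame $e_1,\dots,e_n$ adapted to $W_\bullet$ and set
$$\nabla\Bigl(\sum f_ie_i\Bigr)=\sum\partial(f_i)e_i.\tag{4}$$

At a node $x$ with preimages $x^\pm$, the vector space $E|_x$ has two filtrations, $W_\bullet|_{x^+}$ and $W_\bullet|_{x^-}$. By the Bruhat decomposition, it has a basis adapted to both, in two possibly different orders. For a small affine neighbourhood $U$ of $x$, lift these two ordered bases to a frame of $\nu^*E$ on $\nu^{-1}U$ adapted to $W_\bullet$. In this frame, the subsheaf $E\subset\nu_*\nu^*E$ is defined by
$$f_i(x^+)=f_{w(i)}(x^-)\qquad(1\le i\le n)$$
for a permutation $w$. The points $x^\pm$ are defined over $k$, so $\partial$ commutes with evaluation at them. Hence (4) preserves these equations and defines a lift on $E|_U$.

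Each difference $\nabla_U-\nabla_{U'}$ preserves $W_\bullet$, while $\phi$ lowers it. Their product has trace zero. By (3), $\lambda(\partial)=0$. ∎

**Proof of (B).** Work in a chart (2), and let $P=\mathcal H\times_{\mathcal N}Y$. This is the classical zero locus of $\mu$ in $T^*(Y/T)$.

*The number of equations.* The cokernel of $\mu$ is $R^1p_*(\mathcal End(E)\otimes\omega)$. The trace maps it onto $R^1p_*\omega=\mathcal O_Y$. So $\mu$ takes values in a subbundle of rank $e-1$, and $P$ is locally cut out by $e-1$ equations.

Embed $P$ in $T^*(Y/T)\times_TB_T$ by the graph of $h$. This scheme is smooth of relative dimension $2m$ over $B_T$, and in it $P$ is locally cut out by
$$(e-1)+(N+1)=m$$
equations.

*The dimension of the fibres.* Fix a geometric point $\tau$ of $T$. By Cayley–Hamilton and Lemma 2, the Liouville form of $T^*Y_\tau$ vanishes on the smooth locus of the reduced zero fibre of $h:P_\tau\to B_\tau$. This locus is therefore isotropic, so the zero fibre has dimension at most $m$.

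The local fibre dimension of $h$ is upper semicontinuous on $P_\tau$. It is also invariant under $\phi\mapsto c\phi$ for $c\ne0$. Letting $c\to0$ shows that every fibre has dimension at most $m$.

*Flatness.* By (T5), $P\to B_T$ is syntomic of relative dimension $m$. Hence $\mathcal H\to\mathfrak M\times_SB$ is syntomic of relative dimension $m-e=N$. By (T2), so is $\mathcal H\to B$, and so is its restriction to the open substack $\mathcal G$.

*Surjectivity.* The image of $\mathcal G_s$ in $B_s$ is open by flatness, and it is stable under scaling. It contains $0$, because every vector bundle on $X_s$ satisfies (G1)–(G3). Scaling contracts $B_s$ to $0$, so the image is all of $B_s$.

*Isotropy.* We have shown that $h^{-1}(0_s)$ is flat over $\mathfrak M_s$. By (T2), a chart of $\mathfrak M_s$ has at least two irreducible components through any point with $C\ne X_s$. By going-down, the same holds on charts of $h^{-1}(0_s)$ at all points above it. So the smooth locus of $h^{-1}(0_s)_{\rm red}$ lies over the open point $C=X_s$ of $\mathfrak M_s$. Lemma 2, applied to a smooth atlas of this locus, gives $\lambda=0$ there. Hence $\Omega=d\lambda=0$ there too. ∎

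## 4. Completeness

We are given a stable curve $X$ over $R$, sections $a_i\in H^0(X,\omega^i)$, and a Gieseker Higgs bundle $(C_K,E_K,\phi_K)$ with characteristic polynomial $y^n+a_1y^{n-1}+\dots+a_n$.

Extend $K$ so that all preimages of nodes in the normalisation of $C_K$ are rational. The integral closure of $R$ is a semilocal Dedekind domain. Extensions over its local rings glue along the open generic point, so we may again assume that $R$ is a discrete valuation ring. Write $t$ for a uniformiser, $j$ for inclusions of generic fibres, and a subscript $0$ for closed fibres.

### Step 1. Extend the direct image

Put $F_K=\pi_*E_K$ and $\psi=\pi_*\phi_K$. Choose a coherent subsheaf $F'\subset j_*F_K$ on $X$ with generic fibre $F_K$, and set
$$F=\Bigl(\,\sum_{i=0}^{n-1}\psi^i(F'\otimes\omega^{-i})\Bigr)^{\vee\vee}.$$
The sum is $\psi$-stable by Cayley–Hamilton, because the $a_i$ are regular on $X$. So $\psi$ extends to a map $F\to F\otimes\omega$.

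Torsion-free sheaves on a Gorenstein curve are reflexive. By (G3), the generic fibre of $F$ is therefore $F_K$. As a dual sheaf on a Cohen–Macaulay surface flat over $R$, the sheaf $F$ is $R$-flat and has depth $2$ at closed points. In particular, $F/tF$ is torsion-free.

Let $\operatorname{Gr}\to X$ be the Grassmannian of locally free rank $n$ quotients of $F$, and embed it in some $\mathbb P^r_R$. By (G1), $E_K$ defines a map $f:C_K\to\operatorname{Gr}$.

### Step 2. Extend the curve

We construct a semistable model $\pi:C\to X$ of $C_K$ such that *$f$ extends to a neighbourhood of every non-regular point of $C$*.

Near a node of $X_0$, the surface $X$ has étale local equation $xy=c$ with $c\in tR$. Normalising $X$ separates the branches where $c=0$ and marks a section on each. Where $c\neq0$, take the minimal resolution, which inserts a reduced chain of lines in the closed fibre. For each contracted line of $C_K$, add a disjoint copy of $\mathbb P^1_R$ with marked sections $0$ and $\infty$. Map this copy to the closure of the corresponding node of $X_K$.

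The result is a regular nodal model of the normalisation of $C_K$. It maps to $X$, and its marked sections are disjoint and lie in the smooth locus.

Let $x=0$ be an equation of a marked section near its closed point. There we can write
$$f=(f_0:\dots:f_r),\qquad f_i=c_i+xg_i,$$
where the $g_i$ are regular and the $c_i\in R$ are not all zero. Let $b$ be the least valuation of the $c_i$. Blow up the closed point of the section $b$ times, following its strict transform. Then $x=t^bx'$, where $x'=0$ defines the new section, and
$$f_i/t^b=c_i/t^b+x'g_i.$$
These functions are regular, and one of them is a unit along the section. So $f$ is now defined along the section. Each blow-up is centred at a smooth point of the closed fibre, so it only attaches a reduced line that carries the marking.

Do this for every marked section. Then use (T3) to glue the sections in pairs as they are glued in $C_K$. This gives a model $\pi:C\to X$ whose closed fibre is $X_0$ with chains inserted at nodes. It is regular away from the glued sections.

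On two paired sections, the values of $f$ agree over $K$, hence over $R$. So $f$ descends to a neighbourhood of the glued sections, as required.

### Step 3. Extend the bundle

Let $E$ be the image of $\pi^*F\to j_*E_K$. It is the unique $R$-flat quotient of $\pi^*F$ extending $E_K$. We claim that *$E$ is locally free and $\pi_*E=F$*.

Locally on $X$, the sheaf $E$ is a quotient of a free $\mathcal O_C$-module. The fibres of $\pi$ have dimension at most $1$, so (T1) gives
$$R^1\pi_*E=0.\tag{5}$$

Inside $j_*F_K$ we have
$$F\subset\pi_*E\subset\pi_*(E^{\vee\vee}).$$
These sheaves agree on $X_K$. They also agree at smooth points of $X_0$, where $\pi$ is an isomorphism. Only the finitely many nodes of $X_0$ remain. Sections of $F$ extend across these because $F$ has depth $2$. Hence the three sheaves are equal, and (5) gives
$$\pi_*(E^{\vee\vee}/E)=0.$$

The sheaf $E$ is locally free on $C_K$. It is also free at the generic points of $C_0$, whose local rings are discrete valuation rings. So $E^{\vee\vee}/E$ has finite support. Since its direct image vanishes, it is zero.

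Thus $E$ is reflexive, and so it is locally free at the regular points of the surface $C$. Near the other points, $f$ is defined and $E$ is the pullback of the universal quotient bundle. This proves the claim. In particular, $f$ extends to all of $C$.

### Step 4. Contract, and extend the Higgs field

Use (T3) to contract the lines on which $f$ is constant. These are the lines of the chains on which $E$ has degree $0$. By (G2), the generic fibre does not change. The bundle $E$ descends because it is pulled back from $\operatorname{Gr}$, and $\pi_*E=F$ still holds. Keep the same notation for the new model.

The closed fibre now satisfies (G2). Since $E$ is still a quotient of $\pi^*F$, equation (5) still holds. Pushing forward
$$0\to E\xrightarrow{\,t\,}E\to E_0\to0$$
gives $\pi_*E_0=F/tF$. This sheaf is torsion-free and generates $E_0$, so (G1) and (G3) hold as well.

Finally, consider the composite
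$$\pi^*F\xrightarrow{\ \pi^*\psi\ }\pi^*F\otimes\omega\longrightarrow E\otimes\omega.$$
It kills $\ker(\pi^*F\to E)$ over $K$, hence over $R$, because $E\otimes\omega$ is $R$-flat. It therefore induces a Higgs field $\phi$ on $E$ extending $\phi_K$. Its characteristic polynomial is $a$ over $K$, hence over $R$. The triple $(C,E,\phi)$ is the required extension. This proves (C). ∎

## 5. Two complements

**Irreducibility.** By (B), $\mathcal G\to S$ is flat with local complete intersection fibres of pure dimension $2N+1$. The appendix of [BDP] also shows that its closed fibre is irreducible. This follows from (B) whenever $X_s$ is irreducible.

Indeed, let $B^\circ\subset B_s$ be the open set where the spectral curve is integral, étale over the nodes of $X_s$, and smooth elsewhere. For $n=1$ it is all of $B_s$. For $n\ge2$ it contains $y^n+a_n$ for general $a_n$, by Bertini's theorem and Eisenstein's criterion.

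The map $\mathcal G_s\to\mathfrak M_s\times B_s$ is open. So the preimage $\mathcal U$ of the dense open substack $\{X_s\}\times B^\circ$ is dense. By the spectral correspondence, each fibre of the open map $\mathcal U\to B^\circ$ is the stack of line bundles of a fixed degree on an integral curve, which is irreducible. Hence $\mathcal U$ and $\mathcal G_s$ are irreducible.

**The Gieseker conditions.** Let $\Gamma$ be a contracted chain with end points $x^\pm$. Condition (G3) gives $H^0(\Gamma,E(-x^+-x^-))=0$, so $\deg E|_\Gamma\le n$ by Riemann–Roch. By (G2), $\Gamma$ has length at most $n$. Thus the limit constructed in §4 lies over the bounded stack used in [BDP].

Condition (G2) is the word "strictly" in the term "strictly standard" of [NS, BDP]. It is built into the atlas of [BDP], although some of their restatements of the definition omit it. Parts (A) and (B) hold with or without it.

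Part (C) needs (G2) if chains are bounded by $n$. For example, take $n=1$ and a fixed irreducible one-nodal curve. Take the line bundle over $K$ with gluing parameter $t$ at the node, and pull it back to the curve with one inserted line. The bound allows no further line in the limit. Any limit would then have degree $0$ on the inserted line and descend to a line bundle on the nodal curve. This is impossible, since $t$ is not a unit.
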